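\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\hF}{{\widehat F}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
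\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title[Constructible functions and higher CSM classes]{Homotopies of
constructible functions, and Chern-Schwartz-MacPherson classes in
higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Chern-Schwartz-MacPherson transformation to an isomorphism:
in characteristic zero, flat families of constructible functions on a variety
compute its higher Chow groups, with integer coefficients. The isomorphism
holds over an arbitrary, possibly singular, base variety, and it commutes
with push-forward, base change and products. In degree zero and over a
point, it recovers Aluffi's naturality theorem for proCSM classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Answering a conjecture of Deligne and Grothendieck, MacPherson \cite{Mac}
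attached a homology class to every constructible function on a compact
complex variety. His classes commute with push-forward, and the class of
$\one_X$ is $c(TX)\cap[X]$ when $X$ is nonsingular. They are now called
{\em Chern-Schwartz-MacPherson\/} (CSM) classes. Aluffi
(\cite{Alu}, Theorem~5.2) proved a form of this theorem that holds over
any algebraically closed field of characteristic zero and for all morphisms,
proper or not. It is a natural transformation $F\to\hA_*$, from constructible
functions to the limit of the Chow groups of all compactifications.

Our goal is to show that this transformation comes from a natural
{\em isomorphism,\/} which involves all higher Chow groups and holds over
any base. Given a morphism $X\to S$, call a constructible function on $X$
{\em flat\/} over $S$ if, along every curve in $S$, its restriction to each
fiber is the specialization of its restrictions to the nearby fibers.
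Flat functions form a group $F(X/S)$. Taking the algebraic simplices
$\Delta^j$ as bases, we get a complex $F(X\times\Delta^\bullet/\Delta^\bullet)$,
whose differential is the alternating sum of the restrictions to the faces.
We prove (Corollary~\ref{naive}) that for every variety $X$ and every $j$
$$H_j\bigl(F(X\times\Delta^\bullet/\Delta^\bullet)\bigr)\;\cong\;
\bigoplus_{d\ge0}\CH_d(X,j),$$
where the groups on the right are Bloch's higher Chow groups. For $j=0$ the
map is MacPherson's.

This is the case $S=\Spec k$ of the main result, Theorem~\ref{main}.
For every morphism $X\to S$, flat functions have homotopy groups $F_j(X/S)$,
and we construct an isomorphism
$$\gamma\colon F_j(X/S)\;\xrightarrow{\ \sim\ }\;\bigoplus_{d\ge0}A_{d,j}(X/S)$$
with the relative higher Chow groups of $X$ over $S$, that is, with bivariant
motivic homology. It commutes with proper push-forward and with every base
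change, and $\gamma(\one_X)=c(T_{X/S})\cap[X/S]$ when $X$ is smooth over $S$.
It also commutes with products (Theorem~\ref{prod}). The varieties may be
singular and need not be quasi-projective, and no prime is inverted. In the
limit over compactifications $\gamma$ becomes natural for arbitrary morphisms,
and Aluffi's theorem follows (Corollary~\ref{pro}).

The construction does not start from a formula for the classes. Filter
flat functions by the dimension of their supports. The graded pieces are
families of cycles, and the point is to split this filtration up to homotopy.
Homotopy invariance of Chow groups shows that a function on $X\times\Abb^1$ is,
up to homotopy and uniquely, the sum of a $0$-cycle and of a function pulled
back from $X$. Repeating this decomposition produces the splitting
(Definition~\ref{gammadef}), and naturality is then automatic. Chern classes
appear only afterwards, when we compute the class of a smooth family.
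The main technical input is Lemma~\ref{key}, which extends to nonconstant
families the comparison between equidimensional cycles and higher Chow groups
due to Friedlander, Suslin and Voevodsky (\cite{FV}, \cite{Sus}).

CSM classes in families have a long history. Verdier \cite{Ver} proved that
they commute with specialization along a curve. The case $j=0$ of the first
formula above follows from his theorem by induction on dimension, so the
new content lies in the higher groups and in the general base. Fulton and
MacPherson \cite{FM} asked for a bivariant Chern class, defined on the
functions that satisfy their local Euler condition; such functions are flat.
Brasselet \cite{Bra} constructed one in topological bivariant homology, for
cellular maps of embeddable varieties. Ernstr\"om and Yokura \cite{EY} obtained
a version in operational Chow theory, and Brasselet, Sch\"urmann and Yokura
\cite{BSY} one in a modified bivariant homology; both use modified theories of
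constructible functions. Theorems~\ref{main} and~\ref{prod} give in particular a
bivariant Chern class in motivic homology, for all morphisms of varieties.

In motivic theories, the earlier constructions known to us concern the
component of dimension zero. Jin, Sun and Yang \cite{JSY} and Azouri \cite{Azo}
refine that component of the proCSM class. Closest to our point of view is
the work of Abe \cite{Abe1} on \'etale sheaves in positive characteristic. He
maps a presheaf of flat families of sheaves to relative $0$-cycle classes, and
shows that this map is determined by its values on objects with
finite support. We also use his method \cite{Abe2} for attaching motivic
classes to relative cycles.

We do not assume MacPherson's theorem, but we do use the specialization
theorem for characteristic cycles (\cite{Sab2}, \cite{Ken}). We prove nothing
in positive characteristic, where the push-forward of constructible functions
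is not even functorial (\cite{Alu}, \S5.2).

\section{Relative Chow groups}\label{relchow}

\subsection{}
The ground field $k$ is algebraically closed, of characteristic zero.
A {\em variety\/} is a separated scheme of finite type over $k$; nilpotents
will play no role. Points are closed points, except in \S\ref{keypf}. For
varieties $X$ and $T$ over $S$ we write $X_T=X\times_ST$.

The cdh topology is generated by Nisnevich covers and abstract blow-ups.
Suppose a property is stable under base change. By noetherian induction, it
holds cdh-locally on $T$ as soon as it holds on some proper birational model of
each irreducible closed subvariety of $T$. We may always take these models
to be nonsingular.

\subsection{}
Let $\cD(S)$ be the stable $\infty$-category of modules over the motivic
Eilenberg--MacLane spectrum, pulled back from $k$ to $S$, with its six
operations (\cite{CD}). For $f\colon X\to S$ and $d,j\in\Zbb$, set
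$$C_d(X/S)=\map_{\cD(S)}\bigl(f_!\Zbb(d)[2d],\Zbb\bigr),\qquad
A_{d,j}(X/S)=\pi_jC_d(X/S),$$
where $\map$ is the mapping spectrum. We write
$A_{*,j}=\bigoplus_{d\ge0}A_{d,j}$. The following properties are standard
(\cite{CD}, \cite{Deg}, \cite{Jin}).

\begin{itemize}
\item[(A1)] These groups form a bivariant theory. They have base change maps,
proper push-forwards, Chern class operators, and products
$A(X/Y)\otimes A(Y/S)\to A(X/S)$, denoted by $\bullet$. A smooth map
$u\colon U\to X$ of relative dimension $r$ has a class $[U/X]\in A_{r,0}(U/X)$,
and $u^*=[U/X]\bullet(-)$. With $H^i(U)=A_{-i,0}(U/U)$, the class $[U/X]$
gives an isomorphism $H^{r-d}(U)\cong A_{d,0}(U/X)$.
\item[(A2)] The presheaf $\cC_{d,X}\colon T\mapsto C_d(X_T/T)$, on varieties
over $S$, is an $\Abb^1$-invariant cdh sheaf. In the variable $X$ we have the
localization sequence, homotopy invariance and the projective bundle formula.
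\item[(A3)] If $S$ is nonsingular of dimension $s$, then
$A_{d,j}(X/S)=\CH_{d+s}(X,j)$. For $j=0$ the operations are the usual ones on Chow
groups, and base change between nonsingular varieties is the refined Gysin map.
\end{itemize}

In particular $A_{*,0}(X/\Spec k)$ is the ordinary Chow group $A_*X$.

\subsection{}\label{cycles}
In the top dimension, relative classes are cycles.

\begin{lemma}\label{top}
Suppose the fibers of $Z\to S$ have dimension $\le d$. Then $A_{d,j}(Z/S)=0$ for
$j>0$, and an element $z\in A_{d,0}(Z/S)$ is determined by the $d$-cycles $z_s$
it induces on the fibers. If $S$ is nonsingular and connected, $A_{d,0}(Z/S)$ is
the group of cycles of dimension $d+\dim S$ on $Z$.
\end{lemma}

\begin{proof}
For nonsingular $S$ this follows from (A3). In general take a resolution
$S'\to S$ which is an isomorphism outside a nowhere dense closed set $S_0$, and
let $E$ be the preimage of $S_0$. The exact sequence
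$$A_{d,j+1}(Z_E/E)\to A_{d,j}(Z/S)\to A_{d,j}(Z_{S'}/S')\oplus
A_{d,j}(Z_{S_0}/S_0)$$
gives the result by induction on $\dim S$.
\end{proof}

For $d\ge0$ define presheaves on varieties over $S$ by
$$\widetilde\cZ_{d,X}(T)=\varinjlim_Z C_d(Z/T),\qquad
\cZ_{d,X}=\pi_0\widetilde\cZ_{d,X},$$
where $Z$ ranges over the closed subsets of $X_T$ with fibers of dimension
$\le d$. We call the sections of $\cZ_{d,X}$ {\em equidimensional families\/} of
$d$-cycles. We regard abelian groups as Eilenberg--MacLane spectra. By
Lemma~\ref{top}, $\cZ_{d,X}$ is the connective cover of $\widetilde\cZ_{d,X}$,
so we get a map
$$\cl\colon\cZ_{d,X}\to\widetilde\cZ_{d,X}\to\cC_{d,X}$$
(cf.~\cite{Abe2}). Base change, proper push-forward and smooth pull-back are
defined with supports, so they commute with $\cl$. On $\cZ_{d,X}$ they are the
usual operations on cycles, performed fiber by fiber.

Let $\overline\cZ_{d,X}$ be the cdh sheafification of $\cZ_{d,X}$
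(cf.~\cite{SV}). By Lemma~\ref{top}, its sections over $T$ are the collections
$(z_t)_{t\in T}$ of $d$-cycles on the fibers which are, cdh-locally,
equidimensional families. The map $\cl$ extends to $\overline\cZ_{d,X}$ by (A2).

\subsection{}\label{loc}
Call a presheaf of spectra {\em local\/} if it is an $\Abb^1$-invariant cdh
sheaf. Every presheaf $G$ has a universal map to a local one, $G\to LG$. It is
obtained by applying alternately cdh sheafification and the functor
$$(\Sing G)(T)=|G(T\times\Delta^\bullet)|,$$
and passing to the colimit. The functor $L$ is exact, and it commutes with
restriction along any $S'\to S$.

\begin{lemma}\label{key}
For every morphism $X\to S$ and every $d\ge0$, the map $\cl$ induces an
equivalence $L\cZ_{d,X}\simeq\cC_{d,X}$.
\end{lemma}

The proof does not involve constructible functions, and is deferred to
\S\ref{keypf}.

\section{Flat families of constructible functions}\label{flatsec}

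\subsection{}
Let $F(X)$ be the group of constructible functions on $X$, with the push-forward
given by the Euler characteristics of the fibers. If $X$ maps to a nonsingular
curve $T$ and $t\in T$, we have Verdier's specialization
$\psi_t\colon F(X)\to F(X_t)$, the Euler characteristic of nearby cycles
(\cite{Ver}). Over $\Cbb$, the value of $\psi_t\varphi$ at $x$ is the Euler
integral of $\varphi$ over the Milnor fiber at $x$. The function $\psi_t\varphi$
depends only on $\varphi$ over a dense open subset of $T$. Specialization
commutes with proper push-forward and smooth pull-back, and is unchanged by
finite base change of $T$. These facts, and those recalled in \S\ref{ccfacts},
pass from $\Cbb$ to $k$ by the Lefschetz principle.

\begin{defin}
A function $\alpha\in F(X)$ is {\em flat\/} over $S$ if
$\psi_t(\alpha_T)=\alpha_t$ for every map $T\to S$ from a nonsingular curve and
every $t\in T$. Here $\alpha_T$ and $\alpha_t$ are the pull-backs of $\alpha$ to
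$X_T$ and $X_t$. We denote the group of flat functions by $F(X/S)$, and the
presheaf $T\mapsto F(X_T/T)$ by $\cF_X$.
\end{defin}

Thus $F(X/\Spec k)=F(X)$. Flatness is local on $X$, and is preserved by base
change, proper push-forward and smooth pull-back. Both constructibility and
flatness may be checked after a proper surjective base change, the latter because
curves lift after a finite cover. A flat function is determined by its
restriction over any dense open subset of $S$, and it is supported in the closure
of the support of that restriction.

\subsection{}\label{ccfacts}
The characteristic cycle is the isomorphism from $F(\Abb^n)$ to the group of
conic Lagrangian cycles on $T^*\Abb^n$ given by
$$\CC(\Eu_V)=(-1)^{\dim V}[T^*_V\Abb^n],$$
where $\Eu_V$ is the local Euler obstruction of the subvariety $V$. We need
three facts about it (\cite{Sab2}, \S4; \cite{Ken}; \cite{Sch}).

\begin{itemize}
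\item[(C1)] Let $V\subset\Abb^n\times T$ be an irreducible subvariety dominating
$T$. For general $t$, the function $\Eu_V$ restricts to $\Eu_{V_t}$, and the
fiber of the relative conormal space of $V$ is the conormal space of $V_t$.
\item[(C2)] Let $T$ be a nonsingular curve, $\varphi\in F(\Abb^n\times T)$, and
$z$ an equidimensional family of $n$-cycles on $T^*\Abb^n$ over $T$. If
$z_t=\CC(\varphi_t)$ for general $t$, then $z_t=\CC(\psi_t\varphi)$ for all $t$.
\item[(C3)] Let $\varphi\in F(\Abb^n)$, and let $g$ be a polynomial such that the
graph of $dg$ meets the support of $\CC(\varphi)$ in a finite set. The
intersection number at $x$ is $\varphi(x)-(\psi_{g(x)}\varphi)(x)$, where the
specialization is taken along $g$.
\end{itemize}

\begin{lemma}\label{lag}
Let $T$ be nonsingular and connected, and let $z$ be an equidimensional family of
$n$-cycles on $T^*\Abb^n$ over $T$ whose general member is conic Lagrangian. Then
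every $z_t$ is conic Lagrangian, and the function $\alpha$ on $\Abb^n\times T$
defined by $\CC(\alpha_t)=z_t$ is constructible and flat.
\end{lemma}

\begin{proof}
Over a dense open subset of $T$, each component of $z$ is the relative conormal
space of its projection. By (C1) there is a constructible $\varphi$ with
$z_t=\CC(\varphi_t)$ for general $t$. Every point of $T$ lies on a curve meeting
this general locus, so every $z_t$ is conic Lagrangian by (C2). The first
step therefore applies to the restriction of $z$ to any nonsingular locally closed
subvariety of $T$, and $\alpha$ is constructible by noetherian induction. It is
flat by (C2), applied to the pull-backs of $z$ to curves.
\end{proof}

The next statement is a weak form of the flattening theorem for nearby cycles
that goes back to Sabbah \cite{Sab1}.

\begin{corol}\label{flatten}
Let $T$ be irreducible, $X$ a variety over $T$, and $\varphi\in F(X)$. There are
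a proper birational map $T'\to T$, with $T'$ nonsingular, and a function in
$F(X_{T'}/T')$ which agrees with $\varphi$ over a dense open subset. If
$X\subset\Abb^n\times T$ is closed, we may assume that its fiberwise
characteristic cycles form an equidimensional family.
\end{corol}

\begin{proof}
Let $X\subset\Abb^n\times T$. By (C1), the cycles $\CC(\varphi_t)$ are, for
general $t$, the fibers of a single cycle. Make the strict transforms of its
components flat by blowing up $T$ (\cite{RG}), resolve the base, and apply
Lemma~\ref{lag}. For general $X$, do this for the members of a finite affine
cover, with a common $T'$. The resulting functions glue, since a flat extension
is unique.
\end{proof}

\subsection{}
Let $\cF_X^{\le d}\subset\cF_X$ consist of the flat functions whose support has
dimension $\le d$ in every fiber. This filtration is finite, and
$\cF_X^{\le-1}=0$. For a section $\alpha$ of $\cF_X^{\le d}$, let $q_d(\alpha)_t$
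be the $d$-cycle on $X_t$ in which the coefficient of a subvariety is the
generic value of $\alpha_t$ on it.

\begin{prop}\label{graded}
This defines an injective map
$$q_d\colon\cF_X^{\le d}/\cF_X^{\le d-1}\to\overline\cZ_{d,X},$$
which becomes an isomorphism after cdh sheafification.
\end{prop}

\begin{proof}
Let $\alpha\in\cF_X^{\le d}(T)$. To check that $q_d(\alpha)$ is a section of
$\overline\cZ_{d,X}$, we may assume that $T$ is nonsingular and connected. By
\cite{RG} we may also assume that the closure of the support of $\alpha$ has
fibers of dimension $\le d$. There is then $z\in\cZ_{d,X}(T)$ with
$z_t=q_d(\alpha)_t$ for general $t$. Now if a variety $V$ of dimension $d+1$ is
flat over a nonsingular curve, the generic value of $\psi_t\one_V$ along a
component of $V_t$ is the multiplicity of that component. Restricting to curves
and using the flatness of $\alpha$, we get $z_t=q_d(\alpha)_t$ for all $t$.

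The kernel of $q_d$ is $\cF_X^{\le d-1}$ by definition. For local surjectivity,
let $z=\sum n_i[V_i]\in\cZ_{d,X}(T)$, with $T$ nonsingular and connected. Apply
Corollary~\ref{flatten} to $\sum n_i\one_{V_i}$. The resulting flat function
$\alpha$ is supported on the preimage of $\bigcup V_i$. The families
$q_d(\alpha)$ and $z_{T'}$ agree at general points, hence everywhere by the
first part of the proof.
\end{proof}

\subsection{}
We can now define the source of our transformation.

\begin{defin}
The {\em homotopy groups of constructible functions\/} on $X$ over $S$ are
$$F_j(X/S)=\pi_j\,(L\cF_X)(S),\qquad j\in\Zbb.$$
The groups $F_j^{\le d}(X/S)$ are defined in the same way from $\cF_X^{\le d}$.
\end{defin}

A flat function has a class in $F_0(X/S)$, which we denote by the same letter.
Base change, proper push-forward and smooth pull-back act on these groups, and
a smooth pull-back raises the filtration by the relative dimension. Since the
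characteristic is zero, all three operations commute with the maps $q_d$.
Lemma~\ref{key} and Proposition~\ref{graded} give long exact sequences
\begin{equation}\label{les}
F_j^{\le d-1}(X/S)\to F_j^{\le d}(X/S)\xrightarrow{\,q_d\,}A_{d,j}(X/S)\to
F_{j-1}^{\le d-1}(X/S).
\end{equation}
In particular $F_j^{\le0}=A_{0,j}$, and we have a natural map
$$\iota\colon A_{0,j}(X/S)\to F_j(X/S).$$

\section{Higher CSM classes}\label{higher}

\subsection{}
We use two operations, each defined on both $F_j$ and $A_{d,j}$. The first is the
pull-back along $X\times\Abb^1\to X$, denoted by $p$. The second,
$$\sigma\colon F_j(X/S)\to F_j(X\times\Abb^1\times\Pbb^1/S\times\Pbb^1),$$
is the product with a moving point of $\Abb^1$. Precisely, we change the base to
$S\times\Pbb^1$, push forward along the diagonal
$X\times\Pbb^1\to X\times\Pbb^1\times\Pbb^1$, and restrict to
$X\times\Abb^1\times\Pbb^1$. For a function $\alpha$, the fiber of $\sigma\alpha$
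over $u\in\Pbb^1$ is $\alpha\times\one_{\{u\}}$ if $u\ne\infty$, and is $0$ if
$u=\infty$. Note that $\sigma$ preserves the filtration.

\begin{lemma}\label{split}
\begin{enumerate}
\item For every $d\ge0$ the map
$$\iota+p\colon A_{0,j}(X\times\Abb^1/S)\oplus F_j^{\le d-1}(X/S)\to
F_j^{\le d}(X\times\Abb^1/S)$$
is an isomorphism. For large $d$, this is a statement about $F_j$.
\item The map $\sigma$ is an isomorphism from $A_{d,j}(X/S)$ onto the group of
classes in $A_{d,j}(X\times\Abb^1\times\Pbb^1/S\times\Pbb^1)$ that vanish over
$S\times\infty$.
\item $\sigma p=p\sigma$, on both $F_j$ and $A_{d,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the filtered map
$p\colon\cF_X^{\le d-1}\to\cF_{X\times\Abb^1}^{\le d}/\cF_{X\times\Abb^1}^{\le0}$.
After applying $L$, its graded pieces are the pull-backs
$\cC_{e-1,X}\to\cC_{e,X\times\Abb^1}$ for $1\le e\le d$. These are equivalences
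by (A2), and the assertion follows.

(2) Write $X'=X\times\Abb^1$ and $h=c_1(\cO_{\Pbb^1}(1))$. The projective bundle
formula gives
$$A_{d,j}(X'\times\Pbb^1/S\times\Pbb^1)=A_{d,j}(X'/S)\oplus h\cdot A_{d+1,j}(X'/S),$$
and the second summand is the kernel of restriction to $\infty$. The diagonal in
$\Abb^1\times\Pbb^1$ has class $h$, so $\sigma(a)=h\cdot p(a)$. It remains to
note that $p$ is bijective.

(3) Let $(a,b)$ be the coordinates on $\Abb^2$. On functions,
$\sigma p\alpha=\alpha\cdot\one_{\{b=u\}}$ and
$p\sigma\alpha=\alpha\cdot\one_{\{a=u\}}$, and similarly on cycles. So the two
operations differ by the push-forward along $(a,b)\mapsto(b,-a)$. This
automorphism is a product of elementary matrices, hence is joined to the identity
by a family of automorphisms parametrized by $\Abb^1$. It acts trivially,
because our groups are $\Abb^1$-invariant in the base.
\end{proof}

\subsection{}
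Let $\alpha\in F_j(X/S)$. By Lemma~\ref{split}(1), applied over $S\times\Pbb^1$,
there is a unique decomposition
\begin{equation}\label{dec}
\sigma\alpha=\iota\nu+p\alpha',
\end{equation}
with $\nu\in A_{0,j}(X\times\Abb^1\times\Pbb^1/S\times\Pbb^1)$ and
$\alpha'\in F_j(X\times\Pbb^1/S\times\Pbb^1)$. By uniqueness, $\nu$ and $\alpha'$
depend additively on $\alpha$, commute with base change, and vanish over
$S\times\infty$.

\begin{defin}\label{gammadef}
The {\em CSM classes\/} $\gamma_d(\alpha)\in A_{d,j}(X/S)$ are defined, for all
$X\to S$ at once, by the recursion
$$\sigma\gamma_0(\alpha)=\nu,\qquad
\sigma\gamma_d(\alpha)=p\gamma_{d-1}(\alpha')\quad(d\ge1).$$
We set $\gamma=\sum_d\gamma_d\colon F_j(X/S)\to A_{*,j}(X/S)$.
\end{defin}

This makes sense by Lemma~\ref{split}(2). Indeed, if $\gamma_{d-1}$ is additive
and commutes with base change, then $p\gamma_{d-1}(\alpha')$ vanishes over
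$S\times\infty$. So $\gamma_d$ is defined, and it has the same two properties.
The sum is finite, since $A_{d,j}(X/S)=0$ for $d>\dim X$ by Lemma~\ref{key}.

\begin{prop}\label{formal}
\begin{enumerate}
\item $\gamma$ commutes with base change, proper push-forward, restriction to
open subsets, and $p$.
\item $\gamma\iota$ is the inclusion of $A_{0,j}$ in $A_{*,j}$.
\item The composition of $F_j^{\le d}\to F_j$ with $\gamma_d$ is $q_d$.
\end{enumerate}
Moreover, $\gamma$ is the only family of homomorphisms satisfying
\textup{(1)} and~\textup{(2)}.
\end{prop}

\begin{proof}
Proper push-forward and open restriction commute with $\sigma$, $\iota$ and $p$,
hence with $\gamma_d$ by induction on $d$. Since $\sigma$ is composed of these
operations and a base change, $\gamma$ also commutes with $\sigma$. By
Lemma~\ref{split}(3), the decomposition \eqref{dec} for $p\alpha$ is
$\sigma(p\alpha)=0+p(\sigma\alpha)$. Hence $\gamma_0(p\alpha)=0$, and
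$$\sigma\gamma_{d+1}(p\alpha)=p\gamma_d(\sigma\alpha)=p\sigma\gamma_d(\alpha)
=\sigma p\gamma_d(\alpha).$$
As $\sigma$ is injective, this completes the proof of (1).

If $\alpha=\iota a$, then $\nu=\sigma a$ and $\alpha'=0$. This gives (2), and
also (3) for $d=0$. If $\alpha\in F_j^{\le d}$ with $d\ge1$, then by
Lemma~\ref{split}(1) the decomposition \eqref{dec} holds in $F_j^{\le d}$, with
$\alpha'\in F_j^{\le d-1}$. Applying $q_d$ gives
$\sigma q_d(\alpha)=p\,q_{d-1}(\alpha')$, and (3) follows by induction.

Finally, any family satisfying (1) and (2) commutes with $\sigma$. Applying it to
\eqref{dec} shows that it obeys the recursion of Definition~\ref{gammadef}.
\end{proof}

\subsection{}
The tangent bundle now enters through a computation.

\begin{prop}\label{norm}
If $X\to S$ is smooth, then $\gamma(\one_X)=c(T_{X/S})\cap[X/S]$.
\end{prop}

\begin{proof}
Let $n$ be the relative dimension. By (A1) we may write
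$\gamma(\one_X)=\theta_{X/S}\cap[X/S]$, for a unique class
$\theta_{X/S}\in\bigoplus_{i\le n}H^i(X)$. These classes commute with base
change. For a vector bundle $V\to B$, let $\theta(V)\in H^*(B)$ be the
restriction of $\theta_{V/B}$ to the zero section.

Deform $X\times_SX$ to the normal bundle of the diagonal. The deformation space
$M$ is smooth over $X\times\Abb^1$, and the diagonal gives it a section. The
restriction of $\theta_{M/X\times\Abb^1}$ to this section equals $\theta_{X/S}$
over $1\in\Abb^1$ and $\theta(T_{X/S})$ over $0$. By homotopy invariance these
agree. So it suffices to prove that $\theta(V)=c(V)$ for every bundle $V$ of
rank $n$.

By the splitting principle and homotopy invariance, we may assume that
$V=L_1\oplus\dots\oplus L_n$. Let $B'$ be the complement of the zero section in
$L_1^{\oplus(n+1)}$. The kernel of $H^i(B)\to H^i(B')$ is a quotient of
$H^{i-n-1}(B)$, which vanishes for $i\le n$ by Lemma~\ref{top}. On $B'$ the
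bundle $L_1$ is pulled back from $\cO_{\Pbb^n}(1)$. Repeating this for each
summand, we reduce to the case in which $B=(\Pbb^n)^n$ and $L_i$ is $\cO(1)$ on
the $i$-th factor. Put $x_i=c_1(L_i)$.

Let $V^\circ\subset V$ be the locus where no coordinate vanishes. The function
$\one_{V^\circ}$ on $V$ is flat, being an alternating sum of characteristic
functions of subbundles. We have
$$\gamma(\one_{V^\circ})=P(x_1,\dots,x_n)\cap[V/B]$$
for a unique integer polynomial $P$ of degree $\le n$, and $P(0)=1$ by
Proposition~\ref{formal}(3). Squaring the first coordinate gives a finite map
from $V$ to $W=L_1^{\otimes2}\oplus L_2\oplus\dots\oplus L_n$. It sends
$\one_{V^\circ}$ to $2\cdot\one_{W^\circ}$ and $[V/B]$ to $2[W/B]$. On the other
hand, $W$ is the pull-back of $V$ by a self-map of $B$. Therefore
$$2P(x_1,x_2,\dots,x_n)=2P(2x_1,x_2,\dots,x_n),$$
so $P$ does not involve $x_1$. The same holds for each variable, and $P=1$.

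Apply this to every subbundle $V_I=\bigoplus_{i\in I}L_i$. Since $V$ is the
disjoint union of the $V_I^\circ$, pushing forward to $V$ gives
$\theta(V)=\sum_I\prod_{i\notin I}x_i=c(V)$.
\end{proof}

\section{The natural isomorphism $F_j\to A_{*,j}$}\label{isosec}

\subsection{}
We can now assemble the main result.

\begin{theorem}[Isomorphism]\label{main}
For every morphism $X\to S$ of varieties over an algebraically closed field of
characteristic zero, and every $j\in\Zbb$, the map
$$\gamma\colon F_j(X/S)\to\bigoplus_{d\ge0}A_{d,j}(X/S)$$
is an isomorphism. It commutes with proper push-forward and with arbitrary base
change. If $X$ is smooth over $S$, then $\gamma(\one_X)=c(T_{X/S})\cap[X/S]$.
\end{theorem}

\begin{proof}
By Propositions~\ref{formal} and~\ref{norm}, only bijectivity remains. We show by
induction on $d$ that
$$(\gamma_0,\dots,\gamma_d)\colon F_j^{\le d}\to A_{0,j}\oplus\dots\oplus A_{d,j}$$
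is bijective for all $j$. This is trivial for $d=-1$. If it holds for $d-1$, then
$(\gamma_0,\dots,\gamma_{d-1})$ provides a retraction of
$F_j^{\le d-1}\to F_j^{\le d}$, for every $j$. So \eqref{les} breaks into split
short exact sequences, and $(\gamma_0,\dots,\gamma_{d-1},q_d)$ is bijective. By
Proposition~\ref{formal}(3), the last component is $\gamma_d$.
\end{proof}

For $S=\Spec k$, the composition $F(X)\to F_0(X/\Spec k)\to A_*X$ is natural and
has the Deligne--Grothendieck normalization. By resolution of singularities, it
is MacPherson's transformation.

\subsection{}
Over a point, no sheafification is needed.

\begin{corol}\label{naive}
For every variety $X$ and every $j\ge0$, the map $\gamma$ gives an isomorphism
$$H_j\bigl(F(X\times\Delta^\bullet/\Delta^\bullet)\bigr)\cong
\bigoplus_{d\ge0}\CH_d(X,j),$$
natural for proper morphisms.
\end{corol}

\begin{proof}
Let $G$ be a presheaf with transfers on nonsingular varieties. By \cite{FV},
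Theorem~5.5, the cdh sheafification of $\Sing G$ is $\Abb^1$-invariant, and on
nonsingular varieties it agrees with the Zariski sheafification. Hence
$(LG)(\Spec k)=(\Sing G)(\Spec k)$, and it suffices to give $\cF_X$ transfers.

A finite correspondence $\nu$ from $T$ to $T'$ assigns to each $t\in T$ a
$0$-cycle $\sum\nu_t(t')[t']$. For $\alpha\in\cF_X(T')$, put
$(\nu^*\alpha)_t=\sum\nu_t(t')\,\alpha_{t'}$. This is compatible with the
composition of correspondences. After a finite surjective base change, $\nu$
becomes a combination of graphs of morphisms, so $\nu^*\alpha$ is constructible
and flat.
\end{proof}

Replacing $X$ by $X\times\Abb^n$ gives the sum over all $d\ge-n$, so every higher
Chow group of $X$ arises in this way. For example, the constructible functions on
$\Abb^n$ compute the motivic cohomology
$\bigoplus_{q\le n}H^{2q-j}(k,\Zbb(q))$ of the ground field.

\subsection{}
Nonproper maps are handled by Aluffi's limit construction. For a variety $U$ over
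$S$, set
$$\hF_j(U/S)=\varprojlim_iF_j(X^i/S),\qquad
\hA_{*,j}(U/S)=\varprojlim_iA_{*,j}(X^i/S),$$
where $i\colon U\to X^i$ ranges over the $S$-morphisms to varieties proper over
$S$. Any $S$-morphism $f\colon U\to U'$ acts on these groups by
$(f_*a)^i=a^{i\circ f}$. The group $\hA_{*,0}(U/\Spec k)$ is the proChow group
$\hA_*U$ of \cite{Alu}.

\begin{corol}\label{pro}
The map $\gamma$ induces isomorphisms $\hF_j(U/S)\cong\hA_{*,j}(U/S)$, natural
for all $S$-morphisms. For $S=\Spec k$ and $j=0$, its composition with the
natural map
$$F(U)\to\hF_0(U/\Spec k),\qquad\varphi\mapsto(i_*\varphi)_i,$$
is the proCSM transformation of \cite{Alu}. In particular, the proCSM class of
$\varphi$ vanishes if and only if, for every $i$, there is a flat function
$\alpha\in F(X^i\times\Abb^1/\Abb^1)$ with $i_*\varphi=\alpha_1-\alpha_0$.
\end{corol}

\begin{proof}
The first assertion follows from Theorem~\ref{main}. For the second, by additivity
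and \cite{Alu}, \S\S2--4, it suffices to treat $\varphi=\one_U$, where $U$ is the
complement of a simple normal crossing divisor $D=\bigcup D_l$ in a nonsingular
complete variety $X$. Then $\one_U=\sum_I(-1)^{|I|}\one_{D_I}$, with
$D_I=\bigcap_{l\in I}D_l$. Proposition~\ref{norm} gives
$$\gamma(\one_U)=c(TX)\prod_l\Bigl(1-\frac{D_l}{1+D_l}\Bigr)\cap[X]
=c\bigl(\Omega^1_X(\log D)^\vee\bigr)\cap[X],$$
which is Aluffi's definition. The last assertion is the case $j=0$ of
Corollary~\ref{naive}.
\end{proof}

\section{Products}\label{prodsec}

\subsection{}
Consider morphisms $f\colon X\to Y$ and $Y\to S$. For functions $\alpha$ on $X$
and $\beta$ on $Y$, write $\alpha\bullet\beta=\alpha\cdot f^*\beta$.

\begin{theorem}[Multiplicativity]\label{prod}
Let $\alpha\in F(X/Y)$. Multiplication by $\alpha$ maps $\cF_Y$ to $\cF_X$, as
presheaves on varieties over $S$. For every $\beta\in F_j(Y/S)$,
$$\gamma(\alpha\bullet\beta)=\gamma(\alpha)\bullet\gamma(\beta).$$
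\end{theorem}

We prove this first for functions with finite fiber supports, then for $X$ closed
in $\Abb^n\times Y$, and then in general.

\begin{lemma}\label{prod0}
Theorem~\ref{prod} holds for $\alpha=\mu\in\cF_X^{\le0}(Y)$.
\end{lemma}

\begin{proof}
For flatness we may assume that $S$ is a nonsingular curve. We claim that
$\psi_s(\mu\bullet\varphi)=\mu\bullet\psi_s\varphi$ for every $\varphi\in F(Y)$.
Let $\overline X\to Y$ be a compactification of $f$. Every irreducible subvariety
of $Y$ has a proper, generically finite, irreducible cover $W$ over which $\mu$
agrees generically with a combination of characteristic functions of sections of
$\overline X_W\to W$, restricted to $X_W$. Both functions are flat, so they agree
everywhere. The claim is trivial for a section, hence holds for $\one_W$. Both of
its sides commute with proper push-forward, and the push-forwards of these
$\one_W$ span $F(Y)\otimes\Qbb$. This proves the claim.

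Multiplication by $\mu$ preserves the filtration, so it induces a map
$\mu_*\colon A_{0,j}(Y/S)\to A_{0,j}(X/S)$. We show that
$\mu_*=\gamma(\mu)\bullet(-)$, where $\gamma(\mu)=\cl(q_0\mu)$ by
Proposition~\ref{formal}(2). Let $\cZ'\subset\cZ_{0,Y}$ be the subpresheaf defined
by those supports $Y'\subset Y_T$, quasi-finite over $T$, for which the closure of
the support of $\mu_{Y'}$ is also quasi-finite over $T$.

This inclusion is a cdh-local isomorphism. Indeed, let $T$ be nonsingular and
connected. The components of the support $Y'$ of an equidimensional family
dominate $T$. So the closure of the support of $\mu_{Y'}$ is the closure of its
generic fiber, which is finite. By \cite{RG} it becomes quasi-finite when we blow
up $T$ and replace $Y'$ by its strict transform.

By the construction of $\cl$, the restrictions of $\cl(q_0\mu)$ to the supports
$Y'$ that define $\cZ'$ lift, functorially in $Y'$, to classes with quasi-finite
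support. Hence the composition
$$\cZ'\xrightarrow{\ \cl\ }\cC_{0,Y}\xrightarrow{\ \gamma(\mu)\bullet\ }\cC_{0,X}$$
lifts to $\widetilde\cZ_{0,X}$. That presheaf has no positive homotopy groups, so
a map to it from $\cZ'$ is determined up to homotopy by its effect on $\pi_0$. By
Lemma~\ref{top} this effect can be computed on fibers, where it is multiplication
by $\mu$. Applying $L$, we get $\mu_*=\gamma(\mu)\bullet(-)$.

Finally, if $\sigma\beta=\iota\nu+p\beta'$, then
$\sigma(\mu\bullet\beta)=\iota(\gamma(\mu)\bullet\nu)+p(\mu\bullet\beta')$, where
we omit the base changes of $\mu$ from the notation. The product with
$\gamma(\mu)$ commutes with $\sigma$ and $p$. So
$\gamma_d(\mu\bullet\beta)=\gamma(\mu)\bullet\gamma_d(\beta)$, by induction on $d$.
\end{proof}

\subsection{}
The next step is a version for families of the polar construction of L\^e and
Teissier \cite{LT}. Using polynomials of high degree in place of linear forms,
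we can make one choice that works on all fibers.

\begin{lemma}\label{polar}
Let $X\subset\Abb^n\times Y$ be closed, and let $\alpha\in F(X/Y)$ have fiber
supports of dimension $\le d$, with $d\ge1$. There are a polynomial $g$ on
$\Abb^n$ and a decomposition $\alpha=\mu+\alpha'$ such that
\begin{itemize}
\item $\mu$ is flat over $Y$, with finite fiber supports;
\item $\alpha'$ is flat for $(f,g)\colon X\to Y\times\Abb^1$, with fiber supports
of dimension $\le d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Corollary~\ref{flatten} there is a proper surjection $T\to Y$, with $T$
nonsingular, over which the cycles $\CC(\alpha_t)$ form an equidimensional family
$z$. Let $\Lambda$ be its support. Lemma~\ref{lag}, applied to each component,
shows that every fiber $\Lambda_t$ is a union of conormal spaces.

We first choose $g$ so that $\Sigma=\{(x,t):dg(x)\in\Lambda_t\}$ is quasi-finite
over $T$. Fix $m>\dim T$, and let $Q$ be the space of polynomials of degree $<2m$.
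Their differentials can be prescribed arbitrarily at any $m$ distinct points. So
the set of $(g,t,x_1,\dots,x_m)$, with the $x_l$ distinct and
$dg(x_l)\in\Lambda_t$, has dimension $\le\dim Q+\dim T$. Its fiber over a general
$g$ has dimension $<m$, which forces every $\Sigma_t$ to be finite. In particular,
if $T^*_V\Abb^n\subset\Lambda_t$ and $\dim V>0$, then $g$ is not constant on $V$.

For $y\in Y$, put $\alpha'_y(x)=(\psi_{g(x)}\alpha_y)(x)$, the specialization
being taken along $g$, and let $\mu=\alpha-\alpha'$. The last remark gives the
bound on the supports of $\alpha'$. Constructibility and flatness may be checked
over $T$. By (C3), the $\mu_t$ are the members of the equidimensional family of
$0$-cycles $(dg)^!z$, supported on $\Sigma$. Lemma~\ref{lag}, applied to the
pull-back of this family to $T^*\Abb^n$, gives the assertions about $\mu$.

Away from $\Sigma$, the map
$$a\colon\Lambda\times\Abb^1\to T^*\Abb^n\times T,\qquad
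(\xi,\tau)\mapsto\xi+\tau\,dg,$$
is a homogeneous map of cones that sends only zero to zero, so it is finite. Let
$z'$ be the closure of $-a_*(z\times\Abb^1)$, regarded over $T\times\Abb^1$ by
means of $g$. The fiber of its support over $(t,c)$ lies in the union of the
cotangent spaces at the points of $\Sigma_t$ and the images of the sets
$(T^*_V\Abb^n\cap\{g=c\})\times\Abb^1$, where $T^*_V\Abb^n\subset\Lambda_t$ and
$\dim V>0$. These have dimension $\le n$, so $z'$ is an equidimensional family.

The map $a$ takes $T^*_V\Abb^n\times\Abb^1$ birationally to the relative conormal
space of $g|_V$. Thus, for each fixed $t$, (C1) gives
$z'_{t,c}=\CC(\alpha_t|_{g=c})$ for general $c$. Then (C2) gives
$z'_{t,c}=\CC(\alpha'_{t,c})$ for all $c$. By Lemma~\ref{lag}, $\alpha'$ is
constructible and flat.
\end{proof}

\subsection{}
To remove the embedding we need a substitute for Jouanolou's trick \cite{Jou}
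that applies to varieties which are not quasi-projective.

\begin{lemma}\label{chart}
Every variety $X$ admits a smooth map $u\colon U\to X$, with $U$ affine, such that
$u^*$ is injective on $A_{*,j}(X/S)$ for all $X\to S$ and all $j$.
\end{lemma}

\begin{proof}
Call $\pi\colon T'\to T$ {\em acyclic\/} if $K\to\pi_*\pi^*K$ is an equivalence
for all $K\in\cD(T)$. Let $b\colon\widetilde T\to T$ be proper and an isomorphism
outside a closed set $B\subset T$, with $\widetilde T$ quasi-projective. By
\cite{Jou} there is a vector bundle torsor $J\to\widetilde T$ with $J$ affine.
Embed $J$ as a closed subvariety of $T\times\Abb^M$. Then
$$J\cup(B\times\Abb^M)\to T$$
is acyclic. Indeed, by homotopy invariance, the Mayer--Vietoris square for this
closed cover may be replaced by the descent square for $b$.

We use this to find an {\em affine\/} closed subvariety of some $X\times\Abb^N$
which is acyclic over $X$. Suppose that $T=T_1\cup T_2\subset X\times\Abb^N$ is
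acyclic over $X$, where $T_1$ and $T_2$ are closed, $T_1$ is affine, and $T_2$
lies over a closed set $X_1\subset X$. We start with $T=T_2=X$. By Chow's lemma
there is a proper map $\widetilde X_1\to X_1$, with $\widetilde X_1$
quasi-projective, which is an isomorphism outside a nowhere dense closed set
$X_2\subset X_1$. Apply the construction to
$$\widetilde T=T_1\amalg(T_2\times_{X_1}\widetilde X_1),\qquad
B=(T_1\cap T_2)\cup(T_2)_{X_2}.$$
The result is the union of $J\cup((T_1\cap T_2)\times\Abb^M)$, which is affine
because its components are, and of a closed set lying over $X_2$. By noetherian
induction we reach an affine $T$.

By \cite{AHHR}, Theorem~1.2, an affine closed subscheme of a variety has an affine
\'etale neighborhood. Let $U\to X\times\Abb^N$ be such a neighborhood of $T$. Then
$T\to X$ factors through $u\colon U\to X$, so
$\Hom(\Zbb,K)\to\Hom(\Zbb,u^*K)$ is injective for every $K\in\cD(X)$. For
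$f\colon X\to S$, take $K=f^!\Zbb(-d)[-2d-j]$.
\end{proof}

\subsection{}
We can now finish the proof of multiplicativity.

\begin{proof}[Proof of Theorem~\ref{prod}]
Suppose first that $X$ is closed in $\Abb^n\times Y$. Repeated use of
Lemma~\ref{polar} gives $\alpha=\sum_e\mu_e$, where $\mu_e$ is flat, with finite
fiber supports, for a suitable map $X\to Y\times\Abb^e$ over $Y$. Multiplication
by $\alpha$ is the sum of the operators $\mu_e\bullet p^e(-)$. By
Lemma~\ref{prod0} it preserves flatness, and by Proposition~\ref{formal}(1)
$$\gamma(\alpha\bullet\beta)=\Bigl(\sum_e\gamma(\mu_e)\bullet
[Y\times\Abb^e/Y]\Bigr)\bullet\gamma(\beta).$$
Taking $S=Y$ and $\beta=\one_Y$ shows that the sum in parentheses is
$\gamma(\alpha)$.

For general $X$, flatness follows because it is a local condition. Take
$u\colon U\to X$ as in Lemma~\ref{chart}. The case just treated applies to
$U\to X$ and to $U\to Y$. With $\theta=c(T_{U/X})\cap[U/X]$, it gives
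$$\theta\bullet\gamma(\alpha\bullet\beta)=\gamma(u^*\alpha\bullet\beta)
=\gamma(u^*\alpha)\bullet\gamma(\beta)
=\theta\bullet\gamma(\alpha)\bullet\gamma(\beta).$$
The product with $\theta$ is injective, because $u^*$ is injective and
$c(T_{U/X})$ acts by a unipotent triangular operator.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{keypf}

\subsection{}
Fix $d\ge0$, and let $G_X$ be the cofiber of $L\cZ_{d,X}\to\cC_{d,X}$. It is a
local presheaf, and we must show that it is zero. The plan is to prove that, over
a henselian base, its value depends only on the closed fiber of $X$. We may then
replace $X$ by a constant family, for which the result is known.

In this section $S$ may be any separated noetherian $k$-scheme of finite
dimension, and presheaves are defined on separated $S$-schemes of finite type. Such
an $S$ is a filtered limit of varieties with affine transition maps, and $C_d$
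takes these limits to colimits (\cite{CD}). Hence the vanishing in Lemma~\ref{top}
and the constructions of \S\ref{cycles} extend to $S$.

Restriction of presheaves to such a limit preserves local objects, since cdh
squares spread out. It also preserves colimits, and it sends representable
presheaves to their base changes. Therefore it commutes with $L$, and the
formation of $G_X$ commutes with base change.

We will use that the Nisnevich and cdh topologies of $S$ have finite cohomological
dimension, and that a sheaf of spectra for either one vanishes when its stalks do
(\cite{Voe}).

\subsection{}
We begin with the dependence on $X$.

\begin{claim}\label{c1}
If $Z\subset X$ is closed, then $G_Z\to G_X\to G_{X\smallsetminus Z}$ is a fiber
sequence.
\end{claim}

\begin{proof}
We may assume that $S$ is a variety. By (A2), it suffices to see that
$$0\to\cZ_{d,Z}\to\cZ_{d,X}\to\cZ_{d,X\smallsetminus Z}\to0$$
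is cdh-locally exact (cf.~\cite{SV}, \S4.3). Over a nonsingular base these are
groups of cycles, so the sequence is exact on the left and in the middle. The
closure of an equidimensional family on $X\smallsetminus Z$ becomes equidimensional
after we blow up the base and take the strict transform (\cite{RG}). This gives
local surjectivity.
\end{proof}

\begin{claim}\label{c2}
Let $U\subset S$ be open, and regard $X_U$ as a scheme over $S$. Then
$G_{X_U}(S)\simeq G_X(U)$.
\end{claim}

\begin{proof}
For a presheaf $P$ with $P(\emptyset)=0$, put $P^U(T)=P(T_U)$. By the definitions,
$\cZ_{d,X_U}=(\cZ_{d,X})^U$ and $\cC_{d,X_U}=(\cC_{d,X})^U$. So it suffices to show
that $P\mapsto P^U$ commutes with $L$. It clearly commutes with $\Sing$ and with
colimits, and it preserves cdh sheaves. By the description of $L$ in \S\ref{loc},
it remains to check that it preserves cdh-local equivalences.

These equivalences are detected by the values on henselian valuation rings
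(\cite{GK}). If $R$ is such a ring over $S$, the preimage of $U$ in $\Spec R$ is
quasi-compact, hence equal to $\Spec R[1/a]$ for some $a\in R$. This is either
empty or again the spectrum of a henselian valuation ring, because a coarsening of
a henselian valuation is henselian. Thus every stalk of $P^U$ is either zero or a
stalk of $P$.
\end{proof}

\subsection{}
Next we treat constant families.

\begin{claim}\label{c3}
If $S=\Spec\kappa$ for a field $\kappa$, then the presheaf $G_X$ is zero.
\end{claim}

\begin{proof}
By Claim~\ref{c1}, resolution of singularities and induction on dimension, we may
assume that $X$ is smooth, projective and connected. Every $\kappa$-variety has a
cdh cover by smooth affine ones. So it suffices to prove that
\begin{equation}\label{const}
|\cZ_{d,X}(T\times\Delta^\bullet)|\to\cC_{d,X}(T)
\end{equation}
is an equivalence for $T$ smooth, affine and connected. Put $W=X\times T$ and
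$q=\dim X-d$. Both sides vanish if $q<0$. Otherwise the target is $E(W)$, where
$E$ denotes motivic cohomology with coefficients in $\Zbb(q)[2q]$.

Let $E^{(q)}(W)$ be the realization of the simplicial spectrum whose $m$-th term
is the $E$-cohomology of $W\times\Delta^m$ with supports in the closed sets that
meet all faces in codimension $\ge q$. By purity and (A3), this term is the group
of codimension $q$ cycles with such supports. Thus $E^{(q)}(W)$ is Bloch's complex
$z^q(W,\bullet)$. By the construction of $\cl$, the map \eqref{const} is the
inclusion of equidimensional families in this complex, followed by the map
$E^{(q)}(W)\to E(W)$ that forgets supports.

The inclusion is a composition of two quasi-isomorphisms. The first goes from
cycles equidimensional over $T\times\Delta^\bullet$ to cycles equidimensional over
$\Delta^\bullet$; this is the duality theorem of \cite{FV}, Theorem~7.4. The
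second goes from these to Bloch's complex; this is Suslin's theorem \cite{Sus}.
Finally, Levine's theorem (\cite{Lev}, Theorems~7.1.1 and~9.0.3) identifies
$E^{(q)}\to E$ with the map induced by the $q$-effective cover of $\Zbb(q)[2q]$.
This is an equivalence, since the motivic Eilenberg--MacLane spectrum is effective.
\end{proof}

\subsection{}
We prove that $G_X(S)=0$ for all $X\to S$, by induction on $\dim S$. Since the
formation of $G_X$ commutes with base change, this implies the lemma.

As $G_X$ is a Nisnevich sheaf, we may assume that $S$ is local and henselian. Let
$s$ be its closed point, $\kappa$ the residue field, and $U=S\smallsetminus\{s\}$.
By induction $G_X(U)=0$, so $G_{X_U}(S)=0$ by Claim~\ref{c2}. Then
Claim~\ref{c1} gives
$$G_X(S)\simeq G_{X_s}(S).$$
A henselian local ring that contains a field of characteristic zero has a
coefficient field, which we may choose to contain $k$. So we can form the constant
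family $X'=X_s\times_\kappa S$. It has the same closed fiber as $X$, and the same
argument applies to it. Therefore
$$G_X(S)\simeq G_{X_s}(S)\simeq G_{X'}(S),$$
and the last term is zero by Claim~\ref{c3} and base change. This proves
Lemma~\ref{key}.\qed

\end{document}
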